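\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[The Marcinkiewicz theorem for Orlicz spaces]{A short proof of the sharp Marcinkiewicz interpolation theorem for Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerman, Rawat and Singh characterized the pairs of Orlicz spaces between which every $r$-quasilinear operator of types $L_{p_i,r_i}\to L_{p_i,\infty}$, $i=0,1$, is bounded. We give a short, self-contained proof of their theorem. One truncation bounds the distribution function of $Tf$ by an explicit expression, and this expression is exactly the distribution function of $T_*f$ for an operator $T_*$ of the same class. Sufficiency then follows from H\"older's inequality, and necessity from testing $T_*$ on step functions.
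\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\mu)$ and $(Y,\nu)$ are $\sigma$-finite measure spaces and $\Rp=(0,\infty)$. We consider operators $T$ from $S(X,\mu)$, the simple functions supported in sets of finite measure, to $M(Y,\nu)$, the measurable functions. For a function $h$ on either space, $\lambda_h(t)$ is the measure of $\{|h|>t\}$, and $h^*(u)=\inf\{t>0:\lambda_h(t)\le u\}$.

By the theorem of Marcinkiewicz, a quasilinear operator of weak types $(p_0,p_0)$ and $(p_1,p_1)$ is bounded from $L_q$ to $L_q$ for $p_0<q<p_1$. Zygmund \cite{Zy56} and Str\"omberg \cite{St79} replaced the power $t^q$ by more general functions, subject to integral conditions of the type \eqref{ZS} below. Stein and Weiss \cite{SW59} showed that restricted weak type suffices in the classical theorem, and Cianchi \cite{Ci98} found the sharp Orlicz space theorem under that assumption. Kerman, Rawat and Singh \cite{KRS} then placed both kinds of endpoint estimate in a single scale and solved the problem for the whole scale. Their result is our subject.

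As in \cite{KRS}, a \emph{Young function} is a function $\Phi(t)=\int_0^t\phi(s)\,ds$, where $\phi:\Rp\to\Rp$ is nondecreasing and left-continuous and $\phi(0^+)=0$. Its gauge norm is
\[
\|h\|_{L_\Phi}=\inf\Big\{\kappa>0:\int\Phi(|h|/\kappa)\le1\Big\}.
\]
An operator $T$ is \emph{$r$-quasilinear} if there are $C>0$ and $0<c<1$ such that
\begin{equation}\label{rq}
[T(f+g)]^*(u)\le C\,[(Tf)^*(cu)+(Tg)^*(cu)],\qquad f,g\in S(X,\mu),\ u\in\Rp .
\end{equation}
The letter $r$ in this term is not an index, and no homogeneity is assumed. Put
\[
\|f\|_{p,r}=\Big(\int_0^\infty\lambda_f(s)^{r/p}s^{r-1}\,ds\Big)^{1/r}.
\]
The class $\cW=W((p_0,r_0),(p_1,r_1);\mu,\nu)$ consists of the $r$-quasilinear $T$ for which there are constants $C_0,C_1$ with
\begin{equation}\label{weak}
t\,\lambda_{Tf}(t)^{1/p_i}\le C_i\|f\|_{p_i,r_i},\qquad f\in S(X,\mu),\ t\in\Rp,\ i=0,1 .
\end{equation}
To treat the two endpoints together we write
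\[
I_0(t)=J_1(t)=(t,\infty),\qquad I_1(t)=J_0(t)=(0,t),
\]
so that $s\in I_i(t)$ if and only if $t\in J_i(s)$. We also set $\rho_i=p_i/r_i$ and, when $\rho_i>1$, $\rho_i'=\rho_i/(\rho_i-1)$.

\begin{theoremA}[Kerman, Rawat and Singh]
Let $(X,\mu)$ and $(Y,\nu)$ be nonatomic, with $\mu(X)=\nu(Y)=\infty$. Let $1\le p_0<p_1<\infty$ and $1\le r_0,r_1<\infty$, and let $\Phi_1,\Phi_2$ be Young functions with densities $\phi_1,\phi_2$. The following are equivalent.
\begin{enumerate}
\item For every $T\in\cW$ there is $K>0$ such that
\[
\|Tf\|_{L_{\Phi_1}(Y,\nu)}\le K\|f\|_{L_{\Phi_2}(X,\mu)},\qquad f\in S(X,\mu).
\]
\item For every $T\in\cW$ there is $K>0$ such that
\[
\int_Y\Phi_1(|Tf|)\,d\nu\le\int_X\Phi_2(K|f|)\,d\mu,\qquad f\in S(X,\mu).
\]
\item There are $L,B>0$ such that, for $i=0,1$ and all $t\in\Rp$,
\begin{equation}\label{ZS}
\frac{t^{p_i}}{\Phi_2(t)}\int_{J_i(t)}\frac{\Phi_1(s)}{s^{p_i+1}}\,ds\le B
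\end{equation}
if $r_i\ge p_i$, and
\begin{equation}\label{Ci}
\Big(\int_{I_i(t)}\frac{\phi_2(Ls)}{\Phi_2(Ls)^{\rho_i'}}\,s^{r_i\rho_i'}\,ds\Big)^{1/\rho_i'}
\Big(\int_{J_i(t)}\frac{\Phi_1(s)}{s^{p_i+1}}\,ds\Big)^{1/\rho_i}\le B
\end{equation}
if $r_i<p_i$.
\end{enumerate}
When these hold, one can take $L=1$, and $K$ depends on $T$ only through the constants in \eqref{rq} and \eqref{weak}. Moreover, \textup{(3)} implies \textup{(1)} and \textup{(2)} on arbitrary $\sigma$-finite measure spaces.
\end{theoremA}

Compared with \cite{KRS}, whose arXiv version we refer to, this statement does not need separability, allows $p_0=1$, and adds that $L=1$ is admissible. It also makes two corrections.
\begin{itemize}
\item In condition (3) as printed there, $r$ stands for $r_i$, and the integral in \eqref{ZS} for $i=1$ is taken over $(0,t)$. These are misprints; the intended conditions appear in \cite[Theorems 3.9, 4.7 and 4.9]{KRS}.
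\item Only $Y$ is declared nonatomic there. The proof uses the same property of $X$, since Theorem 2.1 of \cite{KRS} is applied with $X$ in the role of $Y$. Without it the equivalence is false (Example \ref{atoms}).
\end{itemize}

The proof in \cite{KRS}, which is the only earlier one we know, follows Calder\'on \cite{Ca66} in dominating $(Tf)^*$ by nonlinear Hardy operators acting on $f^*$. These are transferred to $Y$ by an isomorphism of measure algebras. Their norm inequalities are converted to modular ones by a theorem on dilation-commuting operators, and their distribution functions are estimated from both sides. The resulting weighted inequalities for monotone functions are settled, separately at each endpoint, by theorems of Sawyer \cite{Sa90} and Stepanov \cite{St90}.

Two observations remove these steps. First, membership of $T$ in $\cW$ depends only on the distribution functions $\lambda_{Tf}$. We may therefore \emph{define} an operator by requiring that $\lambda_{Tf}$ equal the majorant which the Marcinkiewicz truncation produces. No Calder\'on operator has to be introduced or estimated. Second, the theory of monotone functions is not needed. A step function can take the values $2^kt$ on sets of arbitrary measures, so the case of equality in H\"older's inequality is available as a test. Normalizing that test function makes the norm inequality as easy to use as the modular one.

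Several ingredients are known. The truncation is classical, and the form used here is close to \cite[Lemmas 3.5 and 4.4]{KRS}. Our majorant is built from the expressions that appear in \cite[Theorems 3.6 and 4.5]{KRS} as estimates for Calder\'on operators. For $r_i=p_i$, Dirksen \cite[Section 3]{Di15} characterized weak type operators by comparing $\lambda_{Tf}$ with the distribution function of one explicit operator. The H\"older argument in Section \ref{hardy} is Muckenhoupt's proof of the weighted Hardy inequality \cite{Mu72}, which we reproduce in full.

Section 2 collects elementary facts, Section 3 contains the estimates, and Section 4 deduces Theorem A. Section 5, which is not needed for the proof, discusses the hypotheses. The notation $\lesssim$ hides constants that depend only on $p_0,p_1,r_0,r_1$.

\section{Background}

\subsection{}
We have $h^*(u)\le t$ if and only if $\lambda_h(t)\le u$. Hence $T$ is $r$-quasilinear if and only if there is $Q>1$ such that
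\begin{equation}\label{rq2}
\lambda_{T(f+g)}(Qt)\le Q\max\{\lambda_{Tf}(t),\lambda_{Tg}(t)\},\qquad f,g\in S(X,\mu),\ t\in\Rp .
\end{equation}
Indeed, \eqref{rq} gives \eqref{rq2} with $Q=\max\{2C,1/c\}$, and \eqref{rq2} gives \eqref{rq} with $C=Q$ and $c=1/Q$.

\subsection{}
Since $\lambda_f$ is nonincreasing,
\begin{equation}\label{cheb}
s\,\lambda_f(s)^{1/p}\le r^{1/r}\|f\|_{p,r},\qquad s\in\Rp .
\end{equation}
For $r>p$, the case $r=p$ of \eqref{cheb} gives
\begin{equation}\label{nest}
\|f\|_{p,r}^r=\int_0^\infty\big(s\lambda_f(s)^{1/p}\big)^{r-p}\lambda_f(s)s^{p-1}\,ds\le p^{(r-p)/p}\|f\|_{p,p}^r .
\end{equation}

\subsection{}
A Young function satisfies $\Phi(t)\le t\phi(t)\le\Phi(2t)$, and $\int\Phi(|h|)=\int_0^\infty\lambda_h\phi$ by Tonelli's theorem. Thus
\begin{equation}\label{layer}
\int_0^\infty\lambda_h(t)\,\Phi(t)\frac{dt}{t}\le\int\Phi(|h|)\le\int_0^\infty\lambda_h(t/2)\,\Phi(t)\frac{dt}{t}.
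\end{equation}

\subsection{}\label{sier}
We use Sierpi\'nski's theorem \cite{Si22}: in a nonatomic measure space, a set of finite measure $m$ has measurable subsets of every measure in $[0,m]$. A nonatomic $\sigma$-finite space of infinite measure therefore contains disjoint sets of any prescribed finite measures.

If $(Y,\nu)$ is such a space, repeated bisection gives an increasing family of sets $F_d$ with $\nu(F_d)=d$, indexed by the positive dyadic rationals. The function $\omega(y)=\inf\{d:y\in F_d\}$ satisfies $\nu(\{\omega<u\})=u$ for all $u\ge0$. Let $G:\Rp\to[0,\infty)$ be continuous and nonincreasing, with $G(\infty)=0$, and put
\begin{equation}\label{realize}
h_G(y)=\sup\{t>0:G(t)>\omega(y)\},\qquad \sup\emptyset=0 .
\end{equation}
Then $\{h_G>t\}=\{\omega<G(t)\}$. So $h_G$ is measurable, is finite almost everywhere, and has distribution function $G$.

\section{Interpolation results for the class $W((p_0,r_0),(p_1,r_1);\mu,\nu)$}

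\subsection{A Calder\'on-type theorem for distribution functions}
For $f\in S(X,\mu)$ and $t\in\Rp$ let $\Lambda f=\Lambda_0f+\Lambda_1f$, where
\begin{equation}\label{Lam}
\begin{split}
\Lambda_if(t)&=t^{-p_i}\Big(\int_{I_i(t)}\lambda_f(s)^{1/\rho_i}s^{r_i-1}\,ds\Big)^{\rho_i}\\
&=\Big(\int_{I_i(1)}\lambda_f(ts)^{1/\rho_i}s^{r_i-1}\,ds\Big)^{\rho_i}.
\end{split}
\end{equation}
The first formula shows that $\Lambda_if$ is finite, continuous and zero at infinity. The second shows that it is nonincreasing.

\begin{lemma}\label{major}
For $T\in\cW$ there is $A>0$, depending only on the indices and on $Q,C_0,C_1$, such that
\[
\lambda_{Tf}(at)\le A\max\{a^{-p_0},a^{-p_1}\}\,\Lambda f(t),\qquad f\in S(X,\mu),\ a,t\in\Rp .
\]
\end{lemma}

\begin{proof}
Let $f_1=\min\{|f|,t\}\operatorname{sgn}f$ and $f_0=f-f_1$. Then $\lambda_{f_1}=\lambda_f\chi_{(0,t)}$ and $\lambda_{f_0}(s)=\lambda_f(s+t)$. Since $s^{r_0-1}\le(s+t)^{r_0-1}$, we get $\|f_i\|_{p_i,r_i}^{p_i}\le t^{p_i}\Lambda_if(t)$ for $i=0,1$. By \eqref{rq2} and \eqref{weak},
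\[
\lambda_{Tf}(at)\le Q\max_i\lambda_{Tf_i}(at/Q)\le Q\max_i\,(QC_i/a)^{p_i}\Lambda_if(t).\qedhere
\]
\end{proof}

The majorant is attained within the class.

\begin{lemma}\label{extremal}
If $(Y,\nu)$ is nonatomic and $\nu(Y)=\infty$, there is $T_*\in\cW$ such that $T_*f\ge0$, $\lambda_{T_*f}=\Lambda f$ and $T_*(\kappa f)=\kappa T_*f$ for all $f\in S(X,\mu)$ and $\kappa>0$.
\end{lemma}

\begin{proof}
Define $T_*f=h_{\Lambda f}$ by \eqref{realize}. Homogeneity follows from $\Lambda(\kappa f)(t)=\Lambda f(t/\kappa)$. Inserting $\lambda_{f+g}(2s)\le\lambda_f(s)+\lambda_g(s)$ in the second formula of \eqref{Lam} gives
\begin{equation}\label{subadd}
\Lambda(f+g)(2t)\lesssim\Lambda f(t)+\Lambda g(t),
\end{equation}
so $T_*$ satisfies \eqref{rq2}.

For \eqref{weak} we need $t^{p_j}\Lambda_if(t)\lesssim\|f\|_{p_j,r_j}^{p_j}$ for $i,j\in\{0,1\}$. If $i=j$, this is the first formula of \eqref{Lam}. If $i\ne j$, the second formula and \eqref{cheb} give
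\[
t^{p_j}\Lambda_if(t)\lesssim\|f\|_{p_j,r_j}^{p_j}\Big(\int_{I_i(1)}s^{(p_i-p_j)/\rho_i}\,\frac{ds}{s}\Big)^{\rho_i},
\]
and the integral converges because $p_0<p_1$.
\end{proof}

\subsection{The associated Hardy inequality}\label{hardy}
In the next two proofs we fix $i$ and drop it from $p_i,r_i,\rho_i,I_i,J_i$. We write
\[
w(s)=\frac{\Phi_1(s)}{s^{p+1}},\qquad W(t)=\int_{J(t)}w,
\]
and, when $\rho>1$,
\[
v(s)=\phi_2(s)\Big(\frac{s^r}{\Phi_2(s)}\Big)^{\rho'},\qquad V(t)=\int_{I(t)}v .
\]
Thus \eqref{ZS} reads $t^pW(t)\le B\Phi_2(t)$, and \eqref{Ci} with $L=1$ reads $V^{1/\rho'}W^{1/\rho}\le B$.

\begin{proposition}\label{suff}
Let $i\in\{0,1\}$. Suppose that $r_i=p_i$ and \eqref{ZS} holds, or that $r_i<p_i$ and \eqref{Ci} holds with $L=1$. Then
\[
\int_0^\infty\Lambda_if(t)\,\Phi_1(t)\frac{dt}{t}\lesssim B^{\rho_i}\int_X\Phi_2(|f|)\,d\mu,\qquad f\in S(X,\mu).
\]
\end{proposition}

\begin{proof}
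The left side is $\int_0^\infty w(t)\big(\int_{I(t)}\lambda_f^{1/\rho}s^{r-1}ds\big)^\rho dt$. If $\rho=1$, Tonelli's theorem turns it into
\[
\int_0^\infty\lambda_f(s)s^{p-1}W(s)\,ds\le B\int_0^\infty\lambda_f(s)\Phi_2(s)\frac{ds}{s},
\]
and \eqref{layer} applies.

Let $\rho>1$. Both $V$ and $W$ are positive, hence finite by hypothesis, and
\[
\int_{I(t)}vV^{-1/\rho}=\rho'V(t)^{1/\rho'},\qquad\int_{J(s)}wW^{-1/\rho'}=\rho W(s)^{1/\rho}.
\]
From $\Phi_2(s)\le s\phi_2(s)$ we have $s^{r-1}\le\phi_2(s)^{1/\rho}v(s)^{1/\rho'}$. H\"older's inequality and the hypothesis now give
\begin{align*}
\Big(\int_{I(t)}\lambda_f^{1/\rho}s^{r-1}ds\Big)^\rho
&\le\Big(\int_{I(t)}vV^{-1/\rho}\Big)^{\rho-1}\int_{I(t)}\lambda_f\phi_2V^{1/\rho'}\\
&\le(\rho'B)^{\rho-1}\,W(t)^{-1/\rho'}\int_{I(t)}\lambda_f\phi_2V^{1/\rho'} .
\end{align*}
Multiply by $w(t)$, integrate, and change the order of integration. The result is at most
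\[
\rho(\rho'B)^{\rho-1}\int_0^\infty\lambda_f\phi_2V^{1/\rho'}W^{1/\rho}\lesssim B^\rho\int_X\Phi_2(|f|)\,d\mu .\qedhere
\]
\end{proof}

\subsection{The necessity of the conditions}

\begin{proposition}\label{nec}
Let $(X,\mu)$ be nonatomic, with $\mu(X)=\infty$. Suppose there is $N<\infty$ such that
\begin{equation}\label{test}
\int_0^\infty\Lambda f(u/2)\,\Phi_1(u)\frac{du}{u}\le N
\end{equation}
for all $f\in S(X,\mu)$ with $\int_X\Phi_2(|f|)\,d\mu\le1$. Then condition \textup{(3)} of Theorem A holds with $L=1$.
\end{proposition}

\begin{proof}
Fix $i$ and $t$. For $k\ge0$ let $s_k=2^kt$ if $i=0$ and $s_k=2^{-k}t$ if $i=1$, and put $b_k=s_k^p/\Phi_2(s_k)$. Given positive numbers $\theta_0,\dots,\theta_n$ with sum $1$, choose disjoint sets $E_k\subset X$ with $\mu(E_k)=\theta_k/\Phi_2(s_k)$, and let
\[
f=\sum_{k=0}^ns_k\chi_{E_k}.
\]
Then $\int_X\Phi_2(f)\,d\mu=1$, and $\lambda_f\ge\mu(E_k)$ on $(s_k/2,s_k)$. For $u\in J(t)$ these disjoint intervals lie in $I_0(u/2)$ if $i=0$, and in $I_1(u)$ if $i=1$. Therefore
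\[
\Lambda f(u/2)\ge\Lambda_0f(u/2)+\Lambda_1f(u)\gtrsim u^{-p}\Big(\sum_{k=0}^n\mu(E_k)^{1/\rho}s_k^r\Big)^\rho,\qquad u\in J(t),
\]
and \eqref{test} yields
\begin{equation}\label{key}
W(t)\Big(\sum_{k=0}^n(\theta_kb_k)^{1/\rho}\Big)^\rho\lesssim N .
\end{equation}

If $r\ge p$, take $n=0$. Then \eqref{key} is \eqref{ZS}.

If $r<p$, take $\theta_k$ proportional to $b_k^{\rho'-1}$ and let $n\to\infty$. This gives
\[
W(t)\Big(\sum_{k\ge0}b_k^{\rho'-1}\Big)^{\rho-1}\lesssim N .
\]
The intervals $[s_k,2s_k]$ cover $I(t)$. Since $r\rho'=p(\rho'-1)$,
\[
\int_{s_k}^{2s_k}v\le(2s_k)^{r\rho'}\int_{s_k}^\infty\frac{\phi_2}{\Phi_2^{\rho'}}=\frac{2^{r\rho'}}{\rho'-1}\,b_k^{\rho'-1}.
\]
Hence $W(t)V(t)^{\rho-1}\lesssim N$, and taking $\rho$-th roots gives \eqref{Ci} with $L=1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem A]
\emph{\textup{(3)} implies \textup{(2)}.} If $r_i>p_i$, replace $r_i$ by $p_i$. This leaves (3) unchanged, and \eqref{weak} persists by \eqref{nest}. So we may assume $r_i\le p_i$ for both $i$.

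Use \eqref{layer}, then Lemma \ref{major} with $a=1/2$, and then Proposition \ref{suff} for $i=0,1$. When $r_i<p_i$, the proposition is applied to the Young function $\Phi_2(L\,\cdot)$. With $L_1=\max\{1,L\}$ we obtain
\[
\int_Y\Phi_1(|Tf|)\,d\nu\le2^{p_1}A\int_0^\infty\Lambda f(t)\,\Phi_1(t)\frac{dt}{t}\le A_1\int_X\Phi_2(L_1|f|)\,d\mu,
\]
where $A_1\ge1$ depends only on $A,B,L$ and the indices. By convexity, (2) holds with $K=A_1L_1$.

\emph{\textup{(3)} implies \textup{(1)}.} For $\kappa>0$, the operator $g\mapsto\kappa^{-1}T(\kappa g)$ has the same constants $Q,C_0,C_1$ as $T$. It therefore satisfies (2) with the same $K$. Taking $g=f/\kappa$ with $\kappa>K\|f\|_{L_{\Phi_2}}$ gives $\int_Y\Phi_1(|Tf|/\kappa)\,d\nu\le1$, which proves (1). So far $X$ and $Y$ have been arbitrary.

\emph{Each of \textup{(1)} and \textup{(2)} implies \textup{(3)} with $L=1$.} Apply either statement to the homogeneous operator $T_*$ of Lemma \ref{extremal}. We get $K>0$ such that $\int_Y\Phi_1(T_*f/K)\,d\nu\le1$ whenever $\int_X\Phi_2(|f|)\,d\mu\le1$. For such $f$, \eqref{layer} gives
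\[
\int_0^\infty\Lambda f(Ku)\,\Phi_1(u)\frac{du}{u}\le1 .
\]
Lemma \ref{major}, applied to $T_*$ with $a=1/(2K)$ and $t=Ku$, shows that $\Lambda f(u/2)\le N\Lambda f(Ku)$, with $N$ independent of $f$ and $u$. Thus \eqref{test} holds, and Proposition \ref{nec} finishes the proof.
\end{proof}

\section{On the hypotheses of Theorem A}

We first show that the assumption on $X$ cannot be omitted.

\begin{example}\label{atoms}
Let $X=\mathbb N$ with counting measure and $Y=\Rp$ with Lebesgue measure. Take $p_0<q<p_1$ and $1<\alpha<q$, and let
\[
\Phi_1(t)=t^q,\qquad\phi_2(s)=q\min\{s^{q-1},s^{\alpha-1}\}.
\]
Since $\Phi_2(t)=t^q$ on $[0,1]$, any $f$ with $\sum_n\Phi_2(|f(n)|)\le1$ has $|f|\le1$. It follows that $\|f\|_{L_q}\le\|f\|_{L_{\Phi_2}}$. The pair $(t^q,t^q)$ satisfies (3), so every $T\in\cW$ is bounded from $L_q$ to $L_q$. Hence (1) holds for $(\Phi_1,\Phi_2)$.

The linear operator $Tf=f(1)\chi_{(0,1)}$ belongs to $\cW$. For $f=t\chi_{\{1\}}$, statement (2) would give $t^q\le\Phi_2(Kt)$, which is false for large $t$. So (2) fails, and therefore so does (3).
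\end{example}

\begin{remark}
Theorem A remains true if $\cW$ is restricted to operators that are quasilinear in the usual pointwise sense, because $T_*$ is such an operator. Indeed, \eqref{subadd} and Lemma \ref{major}, applied to $T_*$, give
\[
\Lambda(f+g)(2at)\lesssim a^{-p_0}\max\{\Lambda f(t),\Lambda g(t)\},\qquad a\ge1 .
\]
Fix $a$ so large that the left side is at most $\max\{\Lambda f(t),\Lambda g(t)\}$. Then \eqref{realize} shows that $T_*(f+g)\le2a\max\{T_*f,T_*g\}$ at every point of $Y$.
\end{remark}

\begin{thebibliography}{KRS}

\bibitem[Ca66]{Ca66} A. P. Calder\'on, \emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. \textbf{26} (1966), 273--299.

\bibitem[Ci98]{Ci98} A. Cianchi, \emph{An optimal interpolation theorem of Marcinkiewicz type in Orlicz spaces}, J. Funct. Anal. \textbf{153} (1998), 357--381.

\bibitem[Di15]{Di15} S. Dirksen, \emph{Noncommutative Boyd interpolation theorems}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4079--4110; arXiv:1203.1653.

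\bibitem[KRS]{KRS} R. Kerman, R. Rawat and R. K. Singh, \emph{A sharp form of the Marcinkiewicz interpolation theorem for Orlicz spaces}, Studia Math. \textbf{255} (2020), 109--158; arXiv:1711.09278.

\bibitem[Mu72]{Mu72} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem[Sa90]{Sa90} E. Sawyer, \emph{Boundedness of classical operators on classical Lorentz spaces}, Studia Math. \textbf{96} (1990), 145--158.

\bibitem[Si22]{Si22} W. Sierpi\'nski, \emph{Sur les fonctions d'ensemble additives et continues}, Fund. Math. \textbf{3} (1922), 240--246.

\bibitem[SW59]{SW59} E. M. Stein and G. Weiss, \emph{An extension of a theorem of Marcinkiewicz and some of its applications}, J. Math. Mech. \textbf{8} (1959), 263--284.

\bibitem[St90]{St90} V. D. Stepanov, \emph{Two-weighted estimates for Riemann--Liouville integrals}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{54} (1990), 645--656.

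\bibitem[St79]{St79} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\bibitem[Zy56]{Zy56} A. Zygmund, \emph{On a theorem of Marcinkiewicz concerning interpolation of operations}, J. Math. Pures Appl. (9) \textbf{35} (1956), 223--248.

\end{thebibliography}

\end{document}
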